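\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\dt}{\partial_t}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Uniqueness and non-uniqueness for the Vlasov-Monge-Amp\`ere system:\\ the role of vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brenier and Loeper constructed global weak solutions of the Vlasov-Monge-Amp\`ere system for bounded, compactly supported initial data, and left their uniqueness open. We show that it fails in every dimension $d\ge2$: a compactly supported datum of class $C^\alpha$, with $\alpha<1$ arbitrary, can generate two bounded, Lagrangian, energy preserving solutions. We also show that the failure is due to vacuum. In every dimension, a bounded solution with suitable decay is unique as long as its density satisfies a lower bound, without any regularity or smallness assumption. This gives global well-posedness for a class of positive, merely measurable data.
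\end{abstract}

\section{Introduction}

In the Vlasov-Monge-Amp\`ere ($VMA$) system, a phase space density $f(t,x,\xi)\ge0$ is driven by the optimal transport map from its own macroscopic density to a uniform background:
\begin{align}
&\dt f+\xi\cdot\nabla_xf+(\nabla\Psi-x)\cdot\nabla_\xi f=0,\qquad f(0,\cdot,\cdot)=f^0,\label{vlasov}\\
&\det D^2\Psi=\rho,\qquad \rho(t,x)=\int_{\Rd}f(t,x,\xi)\,d\xi .\label{monge}
\end{align}
The potential $\Psi(t,\cdot)$ is convex. The background fills either a bounded convex open set $\Omega\subset\Rd$ or the torus $\Td=\Rd/\mathbb Z^d$. The force usually carries a factor $\epsilon^{-2}$, which we have removed by rescaling time and velocity.

The system was introduced by Brenier and Loeper \cite{BL}, after a discrete model of Brenier \cite{Br2}. It describes approximate geodesics on the group of volume preserving maps, and it is a fully nonlinear counterpart of the Vlasov-Poisson ($VP$) system. It has since been studied as a Hamiltonian flow on the Wasserstein space \cite{AG} and, with the opposite sign, as a model of gravitation \cite{ABB}.

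It is proved in \cite{BL} that each bounded, compactly supported $f^0$ generates a global weak solution. Such a solution has bounded density, conserves energy, and is transported by an almost everywhere unique flow. The authors point out that this does not settle uniqueness for the nonlinear system. For $VP$, a theorem of Loeper \cite{L1} gives uniqueness as soon as the density is bounded, and the known counterexamples concern other classes of solutions or involve a forcing \cite{MMZ,Ia,SN}. Loeper's proof uses the log-Lipschitz regularity of the field. For the Monge-Amp\`ere equation this regularity is false, even when $\rho$ lies between two positive constants \cite{Wa}. The same obstacle appears in the semi-geostrophic equations, for which uniqueness was proved in \cite{L2} for H\"older continuous positive densities. For $VMA$, local well-posedness has recently been obtained in \cite{BEH} for multiphasic data that are regular in space and have density close to~$1$.

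Our results on the uniqueness question are the following.
\begin{itemize}
\item In every dimension $d\ge2$, the weak solutions of \cite{BL} are not unique in general, even for H\"older continuous data (Theorem \ref{nonunique}). Thus Loeper's theorem does not extend from $VP$ to $VMA$.
\item In every dimension, bounded solutions with polynomial decay are unique in the absence of vacuum (Theorem \ref{unique}).
\item The system is globally well-posed for measurable data satisfying pointwise upper and lower bounds (Corollary \ref{gwp}).
\end{itemize}

The counterexample is a cascade. All the matter lies in a thin needle, and light beams travel along it. We arrange that each beam decides, through its width, whether the next and heavier beam receives a transverse impulse. A narrow beam makes the next one wide, and a wide beam leaves it narrow. Infinitely many such encounters accumulate at $t=0$, and the initial datum does not determine whether the even or the odd beams become wide. The picture behind the force estimates is the degeneration of optimal transport into Knothe's rearrangement \cite{CGS}. A chain of events with no first term also occurs in Lanford's example of non-uniqueness for infinite particle systems \cite{La}. No result of these two papers is needed: our estimates use only the monotonicity of $\nabla\Psi$ and the conservation of mass.

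The uniqueness proof does not compare individual trajectories. It measures the difference of two force fields in an $L^2$ norm weighted by the inverse of the Laplacian of the potentials. The Monge-Amp\`ere operator is coercive for this norm, and the convexity of $\Psi$ produces exactly enough dispersion to control the response of the density in it.

Section 2 collects the facts on weak solutions that we use. Section 3 contains the counterexample and Section 4 the uniqueness theorem. An inequality for the Monge-Amp\`ere operator is proved in the appendix.

\section{Weak solutions of the Vlasov-Monge-Amp\`ere system}

\subsection{The Monge-Amp\`ere potential}

In the \emph{Euclidean case}, $x\in\Rd$ and $\rho\ge0$ is an integrable function of mass $|\Omega|$ with finite second moment. By \cite{Br1} there is a convex function $\Phi$ on $\Omega$, unique up to a constant, whose gradient pushes the Lebesgue measure of $\Omega$ to $\rho$. We set
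\[
\Psi[\rho](x)=\sup_{y\in\Omega}\{x\cdot y-\Phi(y)\}.
\]
Then $\nabla\Psi[\rho]$ takes its values in $\overline\Omega$ and pushes $\rho$ to the Lebesgue measure of $\Omega$.

In the \emph{periodic case}, $\rho$ is a probability density on $\Td$. Then $\Psi[\rho]$ is the Legendre transform of the convex function $\Phi$ such that $\Phi-|y|^2/2$ is periodic and $\nabla\Phi$ pushes the Lebesgue measure of $\Td$ to $\rho$, see \cite{Co}.

In both cases, if $\rho_j\to\rho$ against continuous functions of at most quadratic growth, then $\nabla\Psi[\rho_j]\to\nabla\Psi[\rho]$ in $L^1_{loc}$ (see \cite{Br1,BL}).

\subsection{The linear equation}

A potential $\Psi(t,x)$, measurable in $t$ and convex in $x$, is called \emph{admissible} if $\nabla\Psi\in\overline\Omega$ (Euclidean case), or if $\Psi-|x|^2/2$ is periodic (periodic case). In the second case $|\nabla\Psi-x|\le\sqrt d/2$. Admissibility is preserved by convex combinations and by mollification in $x$.

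Fix $m>2d+2$ and put
\[
\omega(x,\xi)=\begin{cases}(1+|x|+|\xi|)^{-m}&\text{(Euclidean case)},\\ (1+|\xi|)^{-m}&\text{(periodic case)},\end{cases}
\qquad \bar\omega(x)=\int\omega(x,\xi)\,d\xi .
\]
Along a characteristic $(X,\Xi)$, the quantity $(|X|^2+|\Xi|^2)^{1/2}$, respectively $|\Xi|$, has a bounded time derivative. So $\omega$ changes by a bounded factor on bounded time intervals.

\begin{prop}\label{linear}
Let $\Psi$ be admissible and $0\le f^0\le M\omega$. Then (\ref{vlasov}) has a unique solution in $L^\infty([0,T];L^1\cap L^\infty)$. It conserves the $L^2$ norm and satisfies $f\le C_TM\omega$. At every time it is the weak-$*$ limit of the solutions associated with the mollifications of $\Psi$.
\end{prop}
\pf The force is locally bounded and $BV_{loc}$ in $x$, uniformly in time. By Bouchut's theorem \cite{Bo} (see also \cite{Am}), $g(f)$ is then a solution whenever $f$ is a bounded solution and $g\in C^1$. The vector field is divergence free and grows at most linearly. The cutoff argument of \cite{DL} therefore gives conservation of the $L^2$ norm, and uniqueness follows by linearity. The solutions with mollified potential are bounded by $C_TM\omega$ and are weakly equicontinuous in time. Their limit points solve (\ref{vlasov}). \fin

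\subsection{Existence and compactness}

\begin{defi}
A weak solution of $VMA$ is a bounded function $f\ge0$, weak-$*$ continuous in time, such that $\Psi=\Psi[\rho(t)]$ is defined for every $t$ and (\ref{vlasov}) holds in the sense of distributions.
\end{defi}
Initial data always have mass $|\Omega|$, or mass $1$ in the periodic case.

\begin{theo}[Brenier-Loeper \cite{BL}]\label{BL}
Every bounded, compactly supported datum $f^0\ge0$ generates a global weak solution. Every weak solution with such a datum is compactly supported on bounded time intervals, is renormalized, and conserves the energy
\[
\frac12\int|\xi|^2f\,dx\,d\xi+\frac12\int|\nabla\Psi-x|^2\rho\,dx .
\]
It is the push-forward of $f^0$ by the almost everywhere unique flow of $\ddot X=\nabla\Psi(t,X)-X$.
\end{theo}
Remark: The solution is obtained in \cite{BL} by mollifying the datum and the potential, and freezing the potential on short time steps. With a radial mollifier, this scheme commutes with any reflection that preserves $\Omega$. A symmetric datum therefore generates at least one symmetric solution.

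\begin{lemme}\label{compact}
Let $f_j$ be weak solutions whose data satisfy $f^0_j\le M\omega$ and converge weakly-$*$ to $f^0$. Then a subsequence converges weakly-$*$, at every time, to a weak solution with datum $f^0$.
\end{lemme}
\pf We have $f_j\le C_TM\omega$, and the equation gives weak equicontinuity in time. So a subsequence converges at every time. Since $m>2d+2$, the densities converge against functions of quadratic growth. Hence the forces converge in $L^1_{loc}$, and we can pass to the limit in (\ref{vlasov}). \fin

\section{Non-uniqueness of weak solutions}

In this section we work in the Euclidean case and prove the following.

\begin{theo}\label{nonunique}
Let $\Omega$ be the unit disc if $d=2$, and the product of the unit disc with a bounded convex open subset of $\R^{d-2}$ if $d\ge3$. For every $\alpha\in(0,1)$ there is a compactly supported datum $f^0\in C^\alpha(\Rd\times\Rd)$, $f^0\ge0$, which generates two different global weak solutions. Both have all the properties listed in Theorem \ref{BL}. Their macroscopic densities differ along a sequence of times tending to $0$.
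\end{theo}
Remark: We do not decide whether uniqueness can fail for Lipschitz data, or in the periodic case with vacuum. The construction uses the curvature of $\partial\Omega$.

\medskip\noindent
{\bf Proof of Theorem \ref{nonunique}:}
The tensor product of weak solutions for $\Omega'$ and $\Omega''$ is a weak solution for $\Omega'\times\Omega''$, whose potential is the sum of the two potentials. It is therefore enough to treat $d=2$. This occupies the rest of the section.

\subsection{Lagrangian variables}

We consider compactly supported solutions that are invariant under $(x_1,\xi_1)\mapsto(-x_1,-\xi_1)$. Their potential is even in $x_1$. A \emph{particle} is a trajectory $X(t)$, and the mass of a set of particles is measured with the initial datum. With $e_2=(0,1)$ and $s=\tan t$, write
\[
X(t)+e_2=\cos t\,\big(q(s),z(s)\big),\qquad \nabla\Psi(t,X(t))+e_2=\big(a(s),b(s)\big).
\]
The equation of motion becomes
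\begin{equation}\label{ode}
\ddot q=c(s)\,a,\qquad \ddot z=c(s)\,b,\qquad c(s)=(1+s^2)^{-3/2}.
\end{equation}
At a fixed time, $(a,b)$ is distributed according to the Lebesgue measure of the disc $\{a^2\le2b-b^2\}$. Any two particles satisfy
\begin{equation}\label{mono}
(q-q')(a-a')+(z-z')(b-b')\ge0,
\end{equation}
and this remains true if $(q,a)$ is replaced by $(-q,-a)$. Primes always refer to another particle. Statements about $(a,b)$ are meant outside a null set of pairs (time, particle), which we no longer mention.

Comparing a particle with its mirror image gives $qa\ge0$. All our particles will have $q(0)\ne0$ and $q(0)\dot q(0)\ge0$. Consequently $|q|$ is nondecreasing and its second derivative is $c|a|$. We call $\bar z(s)=z(0)+s\dot z(0)$ the \emph{free line} of the particle. Since $0\le b\le2$,
\begin{equation}\label{free}
0\le z(s)-\bar z(s)\le s^2 .
\end{equation}

The following picture motivates the construction but is not used in the proofs. When the matter is very thin in $q$, each cross-section $\{z=\text{const}\}$ is sent, in increasing order, onto a horizontal chord of the disc. A light particle between two heavy symmetric walls goes to the middle of the chord and feels almost no transverse force. A light particle outside all the heavy matter of its cross-section goes to an end of the chord.

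\subsection{Construction of the initial data}

Fix $K$ with $K^{1-\alpha}\ge2^{16}$, and set
\[
L=10^{10}K^3,\qquad \nu=\frac1{9L},\qquad h=\frac{3\nu}4-\frac{\nu^2}{10}.
\]
Further parameters will be chosen in this order: $\gamma$ small, an integer $k$ large, $\mu$ small, $\tau$ small. Each depends only on $K$ and on the preceding ones. We abbreviate
\[
\lambda=\frac\gamma{16K},\qquad \eta=\frac{12\gamma}\nu,\qquad e=\frac{\lambda}{12000K^4},\qquad D=6K^3(16K)^k .
\]
We require from the start that $\gamma$ be so small that
\begin{equation}\label{gam}
4K^3\eta^2\le\frac\lambda{1000K},\qquad \eta\le\frac1{1000K}.
\end{equation}

The datum is a sum of \emph{stages} $n=0,1,2,\dots$, with scales
\[
s_n=\tau4^{-n},\quad \ell_n=\tau8^{-n},\quad F_n=F_0K^{-n},\quad r_n=F_ns_n^2,\quad \theta_n=\frac{s_n^2}{\ell_n}=\tau2^{-n}.
\]
Working in \emph{$n$-units} means dividing $s,z,q,a,b$ and masses by $s_n,\ell_n,r_n,F_n,F_n^2$ and $F_n^3$ respectively. Passing from $n$-units to $(n+1)$-units multiplies $s,z,q,a$ and masses by $4,8,16K,K$ and $K^3$.

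In $n$-units we still have $\ddot q=ca$. For $s\le2$ and $\tau$ small, $0.99\le c\le1$, and (\ref{free}) gives $0\le z-\bar z\le4\theta_n$ for the particles of all stages. Inequality (\ref{mono}) reads
\begin{equation}\label{monon}
\theta_n(q-q')(a-a')+(z-z')(b-b')\ge0,
\end{equation}
and $(a,b)$ is distributed according to the Lebesgue measure of
\[
\{|a|\le w(b)\},\qquad w(b)=(2b-F_n^2b^2)^{1/2}.
\]
We also use the moving coordinate
\[
G_n=z+1+(\tfrac76+\nu)(s-1)\qquad\text{(in $n$-units)}.
\]
Let $\zeta$ be a smooth probability density supported in $[-1,1]$, with $\zeta\le1$, and $\zeta\ge\frac12$ on $[-\frac34,\frac34]$. Stage $n$ has two components, which we describe in $n$-units.

\medskip\noindent
{\bf The wall $W_n$} has mass $4/3$. Its free lines are
\[
G_n=g+\theta_nus ,
\]
where $g$ and $u$ are independent and $u$ has density $\zeta$. The density of $g$ is a fixed smooth function, positive exactly on the \emph{lower band} $(-h,-\gamma)$ and the \emph{upper band} $(\gamma,2)$. Each band carries mass $2/3$. The region $|G_n|\le\gamma$ is called \emph{gap $n$}. The transverse data satisfy $D\le|q(0)|\le2D$ and $|\dot q(0)|\le1$.

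\medskip\noindent
{\bf The beam $B_n$} has mass $\mu$. Its free lines are
\begin{equation}\label{beam}
G_n=\nu(s-1)+4\gamma g+\gamma Lu(s-1),
\end{equation}
where $g$ and $u$ are independent with density $\zeta$. The transverse data satisfy
\begin{equation}\label{beamq}
\frac{2\lambda}{16K}\le|q(0)|\le\frac{2.1\lambda}{16K},\qquad |\dot q(0)|\le\frac\lambda{1000K}.
\end{equation}

In both components, $(q(0),\dot q(0))$ is independent of $(g,u)$. It has a smooth even density, independent of $n$ and supported where $q\dot q\ge0$. We choose $F_0\in[1,2]$ so that the total mass $F_0^3(4/3+\mu)/(1-K^{-3})$ equals $\pi$. This defines $f^0$.

For $N\ge11$ we define a second datum $f^{0,N}$. It differs from $f^0$ only in the beam $B_N$, for which the first condition in (\ref{beamq}) is replaced by $4\lambda\le|q(0)|\le5\lambda$.

These data are supported in a fixed compact set. In the original variables, the phase space density of stage $n$ is at most
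\[
C\frac{F_n^3}{(r_n^2/s_n)(\theta_n\ell_n^2/s_n)}=C\frac{F_n}{s_n^2\ell_n^2\theta_n}\le C\Big(\frac{2^{11}}K\Big)^n,
\]
with $C$ independent of $n$. It varies on scales no smaller than $(16K)^{-n}/C$. Its $C^\alpha$ norm is thus at most $C(2^{15}K^{\alpha-1})^n\le C2^{-n}$. Hence
\begin{equation}\label{convdata}
f^0\in C^\alpha,\qquad f^{0,N}\to f^0\ \text{ in }C^\alpha .
\end{equation}

From now on $f^N$ is a symmetric weak solution with datum $f^{0,N}$. All constants are independent of $n$, $N$ and $\tau$. The \emph{linear density} of a component is the density of its mass with respect to $\bar z$.

\subsection{Geometry of the free lines}

In $n$-units, the free lines of stage $n$ satisfy
\begin{equation}\label{slopes}
\tfrac17\le\bar z(0)\le3,\qquad -2\le\dot{\bar z}\le-1 .
\end{equation}
The linear density of $B_n$ is at most $\mu/(4\gamma)$ at all times. The points $E_j=(s_j,-\ell_j)$ lie on the concave curve $z=-s^{3/2}$ (in any of our units). The central line $g=u=0$ of $B_n$ joins $E_{n+1}$ to $E_n$. So $B_n$ meets $B_{n-1}$ at $E_n$, inside gap $n$.

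\begin{lemme}\label{geom}
If $\gamma$ and then $\tau$ are small enough, the following holds in $n$-units.
\begin{enumerate}
\item[(i)] For $|s-1|\le\eta$, every particle outside $W_n\cup B_n\cup B_{n-1}$ has $G_n\ge2\gamma$.
\item[(ii)] For $p\in B_{n-1}$, let $J_p$ be the set of times at which its free line is in gap $n$. It is an interval of length between $1.7\gamma$ and $1.8\gamma$, contained in $\{|s-1|\le9L\gamma\}$.
\item[(iii)] For $|s-1|\le9L\gamma$, the linear density of $B_n$ is at least $\mu/(8\gamma)$ in gap $n$, and that of $B_{n-1}$ is at most $\mu K^3/(5\gamma L)$ everywhere.
\item[(iv)] At each time $s\in[0,1-\eta]$, every free line of $B_n$ satisfies
\[
-h+\gamma\le G_{n+1}\le2-\gamma\qquad\text{or}\qquad -h+\gamma\le G_n\le-2\gamma .
\]
\end{enumerate}
\end{lemme}
\pf (i) By (\ref{slopes}), for $s\le2$ the stages $j\le n-3$ have $z\ge0$ and the stages $j\ge n+3$ have $z\ge-1/2$. Only $|j-n|\le2$ remains. By strict concavity, the central line of $B_j$ passes strictly above $E_n$ unless $j\in\{n,n-1\}$. Along the curve, $G_j$ is a concave function of time. It equals $0$ at $E_j$, equals $-3\nu/4$ at $E_{j+1}$, and is less than $-3$ at $E_{j-1}$. So $G_j(E_n)\le-3\nu/4<-h$ for $j\ne n$, and both bands of $W_j$ pass strictly above $E_n$. These finitely many margins depend only on $K$, which proves (i).

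(ii) In $n$-units the free lines of $B_{n-1}$ are
\begin{equation}\label{prev}
G_n=-(\tfrac76-\nu)(s-1)+8\gamma\big(4g+Lu(s/4-1)\big).
\end{equation}
Their slope has modulus in $[1.16,1.17]$, and $|G_n|\le7L\gamma$ at $s=1$.

(iii) Let $|G_n|\le\gamma$ and $|u|\le1$. Then (\ref{beam}) has a solution $g$ with $4\gamma|g|\le2\gamma+9L^2\gamma^2\le3\gamma$, and $\zeta(g)\ge1/2$ there. This gives the first bound. In (\ref{prev}) we have $|\partial G_n/\partial u|\ge5\gamma L$, and $B_{n-1}$ has mass $\mu K^3$. This gives the second.

(iv) For $0\le s\le\frac14+0.15\nu$, the central line of $B_n$ has $G_{n+1}\in[-0.7\nu,\frac76]$, a compact subset of $(-h,2)$. At later times it has $G_n\ge-\frac34\nu+0.15\nu^2>-h$. The other free lines deviate from it by $O(L\gamma)$. Finally, for $s\le1-\eta$, (\ref{beam}) gives $G_n\le-\nu\eta/2+4\gamma=-2\gamma$. \fin

\subsection{Separation of the stages}

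We show that stage $n$ is sent to a cap of width of order $F_n$ at the bottom of the disc. The next lemma is written in the unscaled variables of (\ref{ode}).

\begin{lemme}\label{conf}
Let $\tau$ be small enough. For every $n\ge0$ and $s\le2s_n$:
\begin{enumerate}
\item[(i)] the particles of the stages $j\ge n$ satisfy
\[
b\le2K^6F_n^2,\qquad|a|\le2K^3F_n,\qquad|q|\le(2D+2+4K^3)r_n;
\]
\item[(ii)] the particles of a stage $j\le n-3$ satisfy $b\ge F_{j+2}^2/4$.
\end{enumerate}
\end{lemme}
\pf In (i), the last two bounds follow from the first, from $a^2\le2b$ and from (\ref{ode}). The first is trivial for $n\le3$. Let $n\ge3$, and assume (i) for all indices up to $n-3$. We use that, for $\beta\le1$, the area of the cap $\{b<\beta\}$ lies between $\frac43\beta^{3/2}$ and $2\beta^{3/2}$.

Let $j\le n-3$, so that $s\le s_j/32$. Take $p$ in stage $j$ and $p'$ in a stage of index at least $j+2$. By (\ref{slopes}) and (\ref{free}),
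\[
z-z'\ge\big(\tfrac17-\tfrac1{16}-\tfrac3{64}-\theta_j\big)\ell_j\ge\ell_j/40 .
\]
By (\ref{mono}) and (i) at index $j$, we get for $\tau$ small
\begin{equation}\label{order}
b'-b\le C\,r_jF_j/\ell_j=C\theta_jF_j^2\le F_{j+2}^2/8 .
\end{equation}
The mass of stage $j+2$ exceeds the area of $\{b<F_{j+2}^2/2\}$. So we may choose $p'$ with $b'\ge F_{j+2}^2/2$, and (ii) follows.

Now let $n\ge4$ and $j=n-3$. The cap $\{b<F_j^2/4\}$ has area at least $F_j^3/6$, which exceeds the total mass of the stages of index larger than $j$. By (ii), it receives no particle from the stages of index at most $j-2$. It therefore receives a particle $p$ of stage $j-1$ or $j$. Applying (\ref{order}) to this $p$, we find $b'\le F_j^2=K^6F_n^2$ on all the stages of index at least $j+2$. This proves (i). \fin

Let $n\ge10$. We call a particle \emph{near} if its stage is at least $n-6$, and \emph{far} otherwise. By Lemma \ref{conf} and (\ref{slopes}), there is a constant $C_*=C_*(K,D)\ge2$ such that, in $n$-units and for $s\le2$,
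\begin{equation}\label{near}
\begin{aligned}
&|q|,\ |a|\le C_*&&\text{for near particles},\\
&b\le2K^8,\quad z\le25&&\text{on }B_n\cup B_{n-1},\\
&b\ge K^{10}/4,\quad z\ge100&&\text{for far particles}.
\end{aligned}
\end{equation}

\subsection{The transverse force in a thin cross-section}

We now turn the picture of Section 3.1 into a pointwise estimate.

\begin{lemme}\label{force}
Work in $n$-units at a fixed time, with $\theta=\theta_n$. Let $p$ be a particle with coordinates $(q,z,a,b)$. Let $R,F,\sigma>0$ and
\[
H=20F\sqrt{\theta R/\sigma},\qquad \beta=\sqrt{\theta R\sigma}.
\]
Assume that $b+\beta\le F_n^{-2}$, and that:
\begin{itemize}
\item every particle with $|z'-z|\le H$ or $|b'-b|\le\beta$ has $|q'|\le R$ and $|a'|\le F$;
\item each of the two sets $\{H/4\le\pm(z'-z)\le3H/4\}$ has mass at least $\sigma H/2$.
\end{itemize}
Then
\begin{equation}\label{loc}
|b'-b|\le\beta\quad\Longrightarrow\quad|z'-z|\le H .
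\end{equation}
Moreover, let $0<\delta\le R$, $\kappa>0$ and $\mathcal E=40F\sqrt{\kappa R/\delta}$. From the particles with $|z'-z|\le H$, remove a set of mass at most $\kappa\sigma H$.
\begin{enumerate}
\item[(i)] If all the remaining ones have $|q'|\ge|q|+\delta$, then $|a|\le\mathcal E$.
\item[(ii)] If all the remaining ones have $|q'|\le|q|-\delta$, then $|a|\ge w(b)-\mathcal E$.
\end{enumerate}
\end{lemme}
\pf Note that $\theta RF/H=\beta/20$ and $\sigma H/2=10F\beta$. Suppose that $|b'-b|\le\beta$ and $z'>z+H$. Take any particle with $H/4\le z''-z\le3H/4$. Comparing it with $p$ and with $p'$ through (\ref{monon}) gives
\[
b-\frac{16\theta RF}H\le b''\le b'+\frac{16\theta RF}H .
\]
So a mass of at least $10F\beta$ is sent into a rectangle of area at most $5.2F\beta$, which is impossible. The case $z'<z-H$ is symmetric. This proves (\ref{loc}).

By reflection we may assume $q>0$, hence $a\ge0$. The function $w$ is nondecreasing on $[b,b+\beta]$. Thus the rectangle $[-w(b),w(b)]\times[b,b+\beta]$ lies in the target, and the first assumption gives $w(b)\le F$.

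(i) Put $A=a/2$. Consider the particles with
\[
|a'|\le A,\qquad 0\le b'-b<\theta\delta A/H .
\]
Since $\theta\delta A/H\le\beta$, their mass is $2\theta\delta A^2/H$, and they satisfy $|z'-z|\le H$. If one of them had $q'\ge q+\delta$, the left-hand side of (\ref{monon}) would be at most $-\theta\delta A+H(b'-b)<0$. The mirror image of $p$ excludes $q'\le-q-\delta$ in the same way. So all these particles have been removed, and $2\theta\delta A^2/H\le\kappa\sigma H$. This gives $a=2A\le\mathcal E$.

(ii) Put $A=(w(b)-a)/2$. Consider the particles with
\[
a+A\le a'\le a+2A,\qquad 0\le b'-b<\theta\delta A/H .
\]
As before, (\ref{monon}) excludes $q'\le q-\delta$. So they have all been removed, and $\theta\delta A^2/H\le\kappa\sigma H$. This gives $2A\le\mathcal E$. \fin

In each application, $R,F,\sigma$ will be independent of $\tau$ and $n$. As $\tau\to0$ we then have $H\to0$, $\beta\to0$ and $\theta/H\to0$, uniformly in $n$. In particular, masses of intervals of length comparable to $H$ can be estimated from the free lines. Also, by (\ref{near}), the first assumption holds with $R=F=C_*$ for any particle of $B_n\cup B_{n-1}$, and so does $b+\beta\le F_n^{-2}$.

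\subsection{Motion of a beam between the walls}

\begin{lemme}\label{flight}
The parameters $k$, $\mu$ and $\tau$ can be chosen so that the following holds. Let $n\ge10$ and $p\in B_n$, and let $J_p$ be the time interval during which its free line crosses gap $n+1$. In $n$-units, for $s\le1+\eta$,
\begin{equation}\label{qform}
|q(s)|=|q(0)|+\int_{J_p\cap[0,s]}(s-\tilde s)\,c|a|\,d\tilde s+\mathcal R(s),\qquad 0\le\mathcal R\le\frac\lambda{100K}.
\end{equation}
\end{lemme}
\pf By Lemma \ref{conf}, the particle has $|a|\le2K^3$, hence $|q|\le5K^3$, for $s\le2$. We first claim that
\begin{equation}\label{shield}
\int_{[0,1-\eta]\setminus J_p}|a|\,ds\le\frac\lambda{1000K}.
\end{equation}
The times at which the free line satisfies $|\bar z|\le e$ or $\gamma<|G_{n+1}|<\gamma+e$ have measure at most $3e$. They contribute at most $6K^3e=\lambda/(2000K)$.

Consider any other time in $[0,1-\eta]\setminus J_p$. By Lemma \ref{geom}(iv), the free line is in a band of $W_n$ or of $W_{n+1}$, at distance at least $e$ from its edges in the corresponding coordinate $G$. So the assumptions of Lemma \ref{force} hold with $R=F=C_*$ and some $\sigma=\sigma(K,\gamma)>0$.

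By (\ref{slopes}), the stages $j\ge n+k$ have $|z|\le7\cdot2^{-k}+4\theta_n$. Choose $k$ with $7\cdot2^{-k}\le e/4$. Then, for $\tau$ small, only the stages $n-6\le j<n+k$ meet the window $|z'-z|\le H$. Since $|q'|$ is nondecreasing in time, their walls satisfy
\[
|q'|\ge D(16K)^{-k}=6K^3\ge|q|+1 .
\]
Their beams have mass at most $C\mu H$ in the window, where $C$ is independent of $\mu$. Lemma \ref{force}(i), with $\delta=1$, gives $|a|\le C\sqrt\mu$. Claim (\ref{shield}) follows for $\mu$ small.

The remainder $\mathcal R$ comes from the initial velocity, from the times in (\ref{shield}), and from the times in $[1-\eta,1+\eta]$. These contributions are nonnegative. They are at most $2\lambda/(1000K)$, $2\lambda/(1000K)$ and $4K^3\eta^2$ respectively. We conclude by (\ref{gam}). \fin

\subsection{Encounter of two beams}

\begin{defi}
The beam $B_n$ is \emph{narrow} if, in $n$-units, all its particles satisfy $|q|\le\lambda$ for $|s-1|\le\eta$. It is \emph{wide} if they all satisfy $3\lambda\le|q|\le12\lambda$ at these times.
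\end{defi}

\begin{prop}\label{flip}
Let $\mu$ and then $\tau$ be small enough. In the solution $f^N$, the beam $B_N$ is wide. For $11\le n\le N$:
\begin{itemize}
\item if $B_n$ is wide, then $B_{n-1}$ is narrow;
\item if $B_n$ is narrow, then $B_{n-1}$ is wide.
\end{itemize}
\end{prop}
\pf We work in $n$-units, with $\theta=\theta_n$. In the first two steps $n\ge11$ is arbitrary.

\medskip\noindent
{\bf The chord corresponding to the gap.}
Let $|s-1|\le\eta$, and take a particle with $|G_n|\le\gamma-e/2$. By Lemma \ref{geom}(i), it belongs to $B_n\cup B_{n-1}$. The particles of the lower band of $W_n$ lie at least $e/4$ below it. By (\ref{monon}) and (\ref{near}), they have $b'\le b+C\theta$. All the other particles outside $B_n\cup B_{n-1}$ lie at least $e/4$ above it. They have $b'\ge b-C\theta$: for near particles this follows from (\ref{monon}), and for far ones from (\ref{near}). If $\mathcal A(y)$ denotes the area of the cap of height $y$, we obtain
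\[
\mathcal A(b+C\theta)\ge\tfrac23,\qquad \mathcal A(b-C\theta)\le\tfrac23+(1+K^3)\mu .
\]
For $y\le3K^8$ we have $\mathcal A(y)=\frac23w(y)^3$ up to a relative error less than $K^{-10}$. Therefore
\begin{equation}\label{chord}
0.99\le w(b)\le1.01\qquad\text{if }|s-1|\le\eta\text{ and }|G_n|\le\gamma-e/2 .
\end{equation}

\medskip\noindent
{\bf The impulse.}
For $p\in B_{n-1}$, set $I_p=\int_{J_p}c|a|\,ds$. Let $J_p^*\subset J_p$ be the times at which its free line has $|G_n|\le\gamma-e$. The set $J_p\setminus J_p^*$ has length at most $2e$, and $|a|\le2K^4$. So it contributes less than $\gamma/1000$ to $I_p$. By (\ref{chord}),
\begin{equation}\label{imp}
I_p\le1.9\gamma .
\end{equation}
The interval $J_p$ is located near $s=1$, and the width of $B_{n-1}$ is tested near $s=4$. The elapsed time lies in $[2.9,3.1]$. Thus (\ref{qform}) shows that at the testing times, in $(n-1)$-units,
\begin{equation}\label{out}
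2.9\,\frac{I_p}\gamma\,\lambda\ \le\ |q|-|q(0)|\ \le\ 3.1\,\frac{I_p}\gamma\,\lambda+\frac\lambda{100K}.
\end{equation}
For $n=N+1$ we have $4\lambda\le|q(0)|\le5\lambda$. Then (\ref{imp}) and (\ref{out}) show that $B_N$ is wide.

\medskip\noindent
{\bf Dependence on the width of $B_n$.}
Now let $11\le n\le N$. We express (\ref{beamq}) and (\ref{qform}) for $B_{n-1}$ in $n$-units. With (\ref{imp}) and (\ref{gam}), they give
\begin{equation}\label{between}
2\lambda\le|q|\le2.1\lambda+0.16\lambda+3.8\gamma\eta\le2.5\lambda
\qquad\text{on }B_{n-1},\text{ for }|s-1|\le\eta .
\end{equation}
Assume that $B_n$ is wide or narrow. Fix $p\in B_{n-1}$ and a time in $J_p^*$. We apply Lemma \ref{force} twice, with $\sigma=\mu/(10\gamma)$. In both applications the assumption on the mass follows from Lemma \ref{geom}(iii).

First take $R=F=C_*$, and call $H_*,\beta_*$ the corresponding lengths. By (\ref{loc}), every particle with $|b'-b|\le\beta_*$ or $|z'-z|\le H_*$ has $|G_n|\le\gamma-e/2$. So it belongs to $B_n\cup B_{n-1}$. It satisfies $|q'|\le12\lambda$ by our assumption and (\ref{between}), and $|a'|\le2$ by (\ref{chord}).

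We may therefore take $R=12\lambda$ and $F=2$, which gives $H\le H_*$ and $\beta\le\beta_*$. We remove the particles of $B_{n-1}$ from the window. By Lemma \ref{geom}(iii), this is allowed with $\kappa=5K^3/L$. With $\delta=\lambda/2$ we get
\[
\mathcal E=80\sqrt{120K^3/L}<0.01 .
\]
If $B_n$ is wide, then (\ref{between}) puts us in case (i) of Lemma \ref{force}. So $|a|\le0.01$ on $J_p^*$, and $I_p\le0.02\gamma$. If $B_n$ is narrow, we are in case (ii). So $|a|\ge0.98$ on $J_p^*$, and $1.6\gamma\le I_p\le1.9\gamma$.

By (\ref{out}) and (\ref{beamq}), the beam $B_{n-1}$ is narrow in the first case and wide in the second. \fin

\subsection{The two solutions}

Let $11\le n\le N$. By Proposition \ref{flip}, in the solution $f^N$ the beam $B_n$ is wide if $N-n$ is even, and narrow if $N-n$ is odd. At time $t_n=\arctan s_n$, consider the two sets of positions given in $n$-units by
\[
\mathcal K_n=\{|G_n|\le\tfrac\gamma4,\ 3\lambda\le|q|\le12\lambda\},\qquad
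\mathcal O_n=\{|G_n|<\tfrac\gamma2,\ 2.6\lambda<|q|<13\lambda\}.
\]
They do not depend on $N$. Choose $\phi_n\in C_c(\mathcal O_n)$ with $\phi_n\ge0$ and $\phi_n=1$ on $\mathcal K_n$. By Lemma \ref{geom}(i) and (\ref{between}), only $B_n$ can have mass in $\mathcal O_n$. With Lemma \ref{geom}(iii), we find
\[
\int\phi_n(x)\rho^N(t_n,x)\,dx\ \begin{cases}\ge\mu F_n^3/20&\text{if $N-n$ is even},\\ =0&\text{if $N-n$ is odd}.\end{cases}
\]
We apply Lemma \ref{compact} separately to the even and to the odd values of $N$. By (\ref{convdata}), both limits are weak solutions with datum $f^0$, so Theorem \ref{BL} applies to them. The relations above pass to the limit. Hence the two densities differ at every time $t_n$, $n\ge11$. Theorem \ref{nonunique} is proved. \fin

\section{Uniqueness in the absence of vacuum}

In this section the dimension is arbitrary. We treat together the Euclidean case, with any bounded convex open set $\Omega$, and the periodic case.

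\begin{theo}\label{unique}
Let $f_1,f_2$ be weak solutions on $[0,T]$ with the same datum $f^0\le M\omega$. Assume that for some $m_0>0$,
\begin{equation}\label{novac}
\rho_1(t,x)\ge m_0\,\bar\omega(x)\qquad\text{for a.e. }(t,x).
\end{equation}
Then $f_1=f_2$.
\end{theo}
Remark: In the periodic case $\bar\omega$ is constant, and (\ref{novac}) says that one of the two densities is bounded away from zero.

\begin{cor}\label{gwp}
Let $0\le f^0\le M\omega$ be measurable. In the Euclidean case, assume $f^0\ge M^{-1}\omega$. In the periodic case, assume that $f^0$ has a positive lower bound on each compact set. Then $f^0$ generates exactly one global weak solution $f$. If data $f^0_j\le M\omega$ converge to $f^0$ in $L^1$, then any corresponding weak solutions satisfy $f_j(t)\to f(t)$ in $L^1$ for every $t$.
\end{cor}

\subsection{Coercivity of the Monge-Amp\`ere operator}

For two convex potentials $\Psi_1,\Psi_2$, we write $\chi=\Psi_2-\Psi_1$. We denote by $V\ge0$ the density of the absolutely continuous part of the measure $\Delta\Psi_1+\Delta\Psi_2$.

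\begin{lemme}\label{coercive}
If $\Psi_i=\Psi[\rho_i]$ and $\rho_1>0$ a.e., then $V>0$ a.e. and
\[
\int\rho_1\frac{|\nabla\chi|^2}V\,dx\le2^{d-1}d\int\chi\,(\rho_1-\rho_2)\,dx .
\]
\end{lemme}
This is a form of the classical integration by parts for the Monge-Amp\`ere operator. Since the potentials are not smooth, we give a proof in the appendix.

\subsection{Response of the density to a change of potential}

For $0<h\le1$, set
\[
k_h(x,y)=h^{1-d}\,\omega\Big(y,\frac{x-y}h\Big).
\]
In the periodic case we sum this expression over the integer translates of $x$. In both cases $k_h(x,y)\le2^mk_h(y,x)$.

\begin{lemme}\label{response}
Let $\Psi_1,\Psi_2$ be admissible. Let $f_1,f_2$ solve the corresponding linear equations (\ref{vlasov}) with the same datum $0\le f^0\le M\omega$. For $t\le1$ and every Lipschitz function $\phi$,
\[
\Big|\int\phi\,(\rho_2-\rho_1)(t)\,dx\Big|\le CM\int_0^t\!\iint k_{t-s}(x,y)\,|\nabla\phi(x)|\,|\nabla\chi(s,y)|\,dx\,dy\,ds,
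\]
where $C$ depends only on $d$, $m$ and $\Omega$.
\end{lemme}
\pf By Proposition \ref{linear} and dominated convergence, we may mollify $\Psi_1$, $\Psi_2$ and $\phi$ in $x$. For $0\le\theta\le1$, the potential $\Psi^\theta=\Psi_1+\theta\chi$ is admissible. Let $f^\theta$ be the corresponding solution with datum $f^0$. Let $X(t;s,y,\xi)$ be the position at time $t$ of its characteristic through $(y,\xi)$ at time $s$. In the periodic case we lift characteristics to $\Rd$.

We differentiate the characteristics with respect to $\theta$ and use Duhamel's formula. Since the flow preserves volume, this gives
\begin{equation}\label{duhamel}
\frac d{d\theta}\int\phi\,\rho^\theta(t)\,dx=\int_0^t\!\iint f^\theta(s,y,\xi)\,\nabla\phi(X)\cdot J\,\nabla\chi(s,y)\,d\xi\,dy\,ds,
\end{equation}
where $X=X(t;s,y,\xi)$ and $J=\partial X/\partial\xi$.

We claim that
\begin{equation}\label{twist}
|X(t;s,y,\xi)-X(t;s,y,\xi')|\ge\sin(t-s)\,|\xi-\xi'| .
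\end{equation}
Let $u(t)$ be the difference of the two positions, and let $r=|u|$. The convexity of $\Psi^\theta$ gives $u\cdot\ddot u\ge-|u|^2$. So $\ddot r+r\ge0$ as long as $r>0$. We have $r(s)=0$ and $\dot r(s^+)=|\xi-\xi'|$. It follows that $\dot r\sin(t-s)-r\cos(t-s)$ is nondecreasing, hence nonnegative. Thus $r/\sin(t-s)$ is nondecreasing, which proves (\ref{twist}).

Consequently $\xi\mapsto X$ is injective, and all the singular values of $J$ are at least $\sin(t-s)$. The largest one therefore satisfies
\begin{equation}\label{jac}
\|J\|\le\frac{|\det J|}{\sin^{d-1}(t-s)} .
\end{equation}
Next, $(X-y)/(t-s)$ is an average of the velocity along the characteristic. Its modulus is at most $|\xi|+|y|+C$ in the Euclidean case, and at most $|\xi|+C$ in the periodic case. Hence
\[
f^\theta(s,y,\xi)\le CM\omega(y,\xi)\le CM\omega\Big(y,\frac{X-y}{t-s}\Big).
\]
We insert these bounds in (\ref{duhamel}) and change variables from $\xi$ to $x=X$, as in the dispersion estimate of Bardos and Degond \cite{BD}. The factor $|\det J|$ in (\ref{jac}) is exactly the Jacobian. It remains to integrate in $\theta$. \fin

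No upper bound on $J$ was needed. The price is the factor $h^{1-d}$ in the kernel, which matches the size of the Laplacian of a Lipschitz convex function on a ball of radius $h$.

\begin{lemme}\label{schur}
For admissible $\Psi_1,\Psi_2$, at any time and for all $0<h\le1$,
\[
\int k_h(x,y)V(x)\,dx\le C\bar\omega(y),\qquad \int k_h(x,y)V(y)\,dy\le C\bar\omega(x).
\]
\end{lemme}
\pf The measures $\Delta\Psi_i$ are nonnegative. By the divergence theorem, the integral of $V$ over a ball of radius $r$ is at most $Cr^{d-1}$ in the Euclidean case, and at most $C(r^{d-1}+r^d)$ in the periodic case.

Set $l=1+|y|$ in the first case and $l=1$ in the second. Then $\bar\omega(y)$ is a constant multiple of $l^{d-m}$. Splitting $\Rd$ at the radii $2^jhl$, $j\ge0$, we get
\[
h^{1-d}\int_{\Rd}\Big(l+\frac{|x-y|}h\Big)^{-m}V(x)\,dx\le Cl^{d-1-m}\sum_{j\ge0}2^{j(d-m)}\le C\bar\omega(y).
\]
The second bound follows from $k_h(x,y)\le2^mk_h(y,x)$. \fin

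\subsection{Uniqueness and global well-posedness}

{\bf Proof of Theorem \ref{unique}:}
Let $\Psi_i=\Psi[\rho_i]$, and define
\[
\mathcal D(t)^2=\int\bar\omega(x)\,\frac{|\nabla\chi(t,x)|^2}{V(t,x)}\,dx .
\]
By Lemma \ref{coercive} and (\ref{novac}), for almost every $t$,
\begin{equation}\label{Dco}
m_0\,\mathcal D(t)^2\le C\int\chi(t)\,(\rho_1-\rho_2)(t)\,dx .
\end{equation}
The right-hand side is bounded on $[0,T]$, because $\chi$ is uniformly Lipschitz and the two densities have equal masses and bounded first moments. So $\mathcal D$ is bounded.

For $s<t\le1$, the Cauchy-Schwarz inequality and Lemma \ref{schur} give
\begin{align*}
&\iint k_{t-s}\,|\nabla\chi(t,x)|\,|\nabla\chi(s,y)|\,dx\,dy\\
&\quad\le\Big(\iint k_{t-s}\frac{|\nabla\chi(t,x)|^2}{V(t,x)}V(s,y)\Big)^{1/2}
\Big(\iint k_{t-s}\frac{|\nabla\chi(s,y)|^2}{V(s,y)}V(t,x)\Big)^{1/2}\\
&\quad\le C\,\mathcal D(t)\,\mathcal D(s).
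\end{align*}
We apply Lemma \ref{response} with $\phi=\chi(t,\cdot)$ to the right-hand side of (\ref{Dco}). This yields
\[
\mathcal D(t)\le\frac{CM}{m_0}\int_0^t\mathcal D(s)\,ds\qquad\text{for a.e. }t\le\min(1,T).
\]
By Gronwall's lemma $\mathcal D=0$. So $\nabla\Psi_1=\nabla\Psi_2$ almost everywhere on this interval, and $f_1=f_2$ there by Proposition \ref{linear}. Since $f_1\le C_TM\omega$, the argument can be repeated from the times $1,2,\dots$ up to $T$. \fin

\noindent
{\bf Proof of Corollary \ref{gwp}:}
We truncate $f^0$ to large compact sets and normalize its mass. Theorem \ref{BL} and Lemma \ref{compact} then give a global weak solution.

By Proposition \ref{linear}, pointwise bounds for a weak solution can be checked along the characteristics of the mollified potentials. In the Euclidean case this gives $f\ge c_T\omega$ on $[0,T]$. In the periodic case, velocities change by at most $T\sqrt d/2$, so $f\ge c_T>0$ for $|\xi|\le1$. Thus (\ref{novac}) holds for every $T$, and the solution is unique.

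Finally, Lemma \ref{compact} and uniqueness show that the whole sequence $f_j(t)$ converges weakly to $f(t)$. The $L^2$ norms are conserved and converge at $t=0$, so the convergence is strong in $L^2$. The common bound $C_TM\omega$ turns it into convergence in $L^1$. \fin

\section{Appendix}

\subsection*{Proof of Lemma \ref{coercive}}

For a convex function $u$, let $\MA(u)(E)=|\partial u(E)|$ be its Monge-Amp\`ere measure, and let $D^2u$ be the density of the absolutely continuous part of its Hessian. We use three classical facts.
\begin{itemize}
\item The measure $\MA(u)$ is weakly continuous under locally uniform convergence of $u$, see \cite{Fi}.
\item The Hessians of the mollifications of $u$ converge to $D^2u$ almost everywhere, by Lebesgue's differentiation theorem.
\item We have $\det D^2\Psi[\rho]=\rho$ almost everywhere on $\{\rho>0\}$, see \cite{Mc}. In particular $V>0$ a.e.
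\end{itemize}
Moreover $\MA(\Psi_i)=\rho_i\,dx$. Indeed, the push-forward property gives $\MA(\Psi_i)\ge\rho_i\,dx$, and the total mass of $\MA(\Psi_i)$ is at most $|\Omega|$, respectively $1$ per period.

Let $g$ be smooth, bounded and nondecreasing, with $g(0)=0$. Let $u_1,u_2$ be smooth convex functions such that $v=u_2-u_1$ has compact support, or such that both $u_i-|x|^2/2$ are periodic. The cofactor matrix of a Hessian is divergence free. Hence
\[
\int g(v)\,(\det D^2u_1-\det D^2u_2)=\int_0^1\!\int g'(v)\,\cof\big(D^2u_1+\theta D^2v\big)\nabla v\cdot\nabla v\,dx\,d\theta .
\]
Put $S=D^2u_1+D^2u_2$, so that $D^2u_1+\theta D^2v\ge\min(\theta,1-\theta)S$. For a symmetric matrix $A$ and a unit vector $\mathbf n$, the number $\cof(A)\mathbf n\cdot\mathbf n$ is the determinant of the quadratic form $A$ restricted to $\mathbf n^\perp$. So $\cof$ is monotone on nonnegative matrices. Also $(\operatorname{tr}S)\cof S\ge(\det S)\,\mathbb I\ge(\det D^2u_1)\,\mathbb I$. We obtain
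\begin{equation}\label{ibp}
\int g'(v)\,\frac{\det D^2u_1}{\operatorname{tr}S}\,|\nabla v|^2\,dx\le2^{d-1}d\int g(v)\,d\big(\MA(u_1)-\MA(u_2)\big),
\end{equation}
where the quotient is $0$ if $S=0$. By mollification and Fatou's lemma, (\ref{ibp}) remains true without the smoothness assumption.

In the periodic case we take $u_i=\Psi_i$. In the Euclidean case, fix $r,\delta>0$ and take
\[
u_i(x)=\max\Big\{\Psi_i(x),\ \sup_{y\in\Omega}x\cdot y+\delta|x|-\Lambda\Big\},
\]
with $\Lambda$ so large that $u_i=\Psi_i$ on $\{|x|<r\}$. Then $u_1=u_2$ outside a compact set. The subgradients of $u_i$ lie in the closed $\delta$-neighbourhood $\Omega_\delta$ of $\Omega$. Therefore
\[
\MA(u_i)(\{|x|\ge r\})\le|\Omega_\delta|-\int_{|x|<r}\rho_i\,dx,
\]
and this tends to $0$ as $\delta\to0$ and $r\to\infty$. We restrict the left-hand side of (\ref{ibp}) to $\{|x|<r\}$ and pass to the limit, using that $g$ is bounded.

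In both cases we arrive at
\[
\int g'(\chi)\,\rho_1\frac{|\nabla\chi|^2}V\,dx\le2^{d-1}d\int g(\chi)\,(\rho_1-\rho_2)\,dx .
\]
Take $g(y)=j\tanh(y/j)$ and let $j\to\infty$. The left-hand side converges by monotone convergence. The right-hand side converges by dominated convergence, since $\chi$ is Lipschitz and the $\rho_i$ have finite first moments. \fin

\end{document}
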